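\documentclass[12pt,draftcls,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,dsfont,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}

\def\mi{\mathbb I}
\def\ent{\mathbb H}
\def\Ex{\mathbb E}
\def\ind{\mathds 1}
\def\N{\mathcal N}
\newcommand{\w}[1]{\mathsf{#1}}
\newcommand{\s}[1]{\mathbf{#1}}
\allowdisplaybreaks

\begin{document}

\title{A Short Proof of the Inner Bound for the Two-Multicast Channel with Confidential Messages}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
ZivariFard, Bloch, and Nosratinia found a strong secrecy inner bound for two senders whose messages must reach two receivers and stay hidden from an eavesdropper. The bound has 73 inequalities, and was derived through a dual secret key agreement problem and a computer-generated Fourier-Motzkin elimination. We give a short, self-contained proof that uses neither. The code is analyzed with one variance estimate and one union bound. The 73 inequalities are instances of two formulas, and a submodularity argument turns these formulas into the parameters of the code. The weak secrecy inner bound of the same authors follows from the same proof.
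\end{abstract}

\section{Introduction}

In the two-multicast channel with confidential messages, each of two senders has a message, each of two receivers wants both messages, and an eavesdropper must learn nothing about them. The main result of ZivariFard, Bloch, and Nosratinia~\cite[Theorem~6]{ZBN} is an inner bound for this channel under strong secrecy.\footnote{Theorem numbers and comparisons refer to the arXiv text of~\cite{ZBN}.} It contains their weak secrecy bound~\cite[Theorem~1]{ZBN}.

The proof in~\cite{ZBN} has two stages. The first sets up a source model with shared randomness, applies the theorem on output statistics of random binning (OSRB)~\cite{OSRB} twice, and invokes a Slepian-Wolf lemma. A chain of approximations then carries the conclusions to the channel and removes the shared randomness. The second stage eliminates six auxiliary rates by computer, and its steps are not displayed.

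This paper replaces both stages. In Section~\ref{sec:strong} we give every message its own random lists of sequences. Lists of different messages are independent, so the code can be analyzed directly on the channel, one message pair at a time. We then choose the auxiliary rates by hand. Two of them depend on a single real parameter, and an uncrossing argument shows that the 73 inequalities leave room for that parameter. The other four come from separating a submodular function from a supermodular one. Section~\ref{sec:weak} obtains the weak secrecy bound as a corollary. Beyond basic information identities, the only results used without proof are elementary properties of typical sequences and the continuity of entropy.

Several ingredients come from earlier work. The auxiliary variables, and essentially the linear constraints on their rates, are those of~\cite{ZBN}, which builds on Chia and El~Gamal~\cite{CE} and on indirect decoding~\cite{NE}. A random list plays the role of one bin in~\cite{OSRB}. Encoding by sampling a conditioned i.i.d.\ distribution appears there and in the work of Muramatsu and Miyake~\cite{Mur,MM}. Our variance estimate is the collision calculation behind the distributed leftover hash lemma~\cite{Wul,Chou}.

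For multiple-access secrecy problems with one receiver, auxiliary rates have been eliminated by hand by Chen, Koyluoglu, and Vinck~\cite{CKV}, who rearrange families of sets into chains, and by Xu, Wong, and Caire~\cite{XWC}. Chou~\cite{Chou} and Wakakuwa~\cite{Wak} use submodular separation~\cite{Frank} for this purpose, as we do for four of the six rates. Uncrossing is a standard method of combinatorial optimization~\cite{Sch}. What this paper adds is the description of the region by two formulas, the argument that selects the two rates shared by the receivers, and the direct arrangement of the coding proof.

\section{Preliminaries}

Alphabets are finite, logarithms are binary, and bold letters are sequences of length $n$. A pmf and its i.i.d.\ extension are both written $p$, and $\|\cdot\|$ is the $\ell_1$ norm. A set of random variables is identified with the tuple of its members. Given numbers $r_T$, we write $r(S)=\sum_{T\in S}r_T$. A set function $f$ is \emph{submodular} if $f(S)+f(S')\ge f(S\cup S')+f(S\cap S')$ for all $S,S'$, and \emph{supermodular} if $-f$ is submodular.

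\begin{definition}
A code of length $n$ for the memoryless channel $p(y_1,y_2,z|x_1,x_2)$ has independent uniform messages $W_i\in\{1,\dots,M_i\}$, separate stochastic encoders $W_i\mapsto X_i^n$, and decoders that estimate $(W_1,W_2)$ from $Y_j^n$, for $i,j\in\{1,2\}$. Let $P_e$ be the probability that some decoder errs. A pair $(R_1,R_2)$ of non-negative rates is \emph{achievable under strong secrecy} if there are codes with $M_i\ge2^{nR_i}$, $P_e\to0$, and $\mi(W_1,W_2;Z^n)\to0$.
\end{definition}

Fix a distribution
\begin{equation}\label{eq:dist}
p(q)\,p(u_0,u_1,u_2|q)\,p(v_0,v_1,v_2|q)\,p(x_1|u_0,u_1,u_2)\,p(x_2|v_0,v_1,v_2)\,p(y_1,y_2,z|x_1,x_2).
\end{equation}
\emph{Every single-letter entropy and mutual information below is conditioned on $Q$, which is omitted from the notation.} We call $U_0,V_0$ the \emph{cloud centers} and $U_1,U_2,V_1,V_2$ the \emph{satellites}. Let $\N$ be the set of all six, and let $\N_j=\{U_0,U_j,V_0,V_j\}$.

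\begin{definition}
The \emph{patterns} of Receiver~$j$ are the six sets
\begin{gather*}
\w O=\emptyset,\qquad \w A=\{U_0,U_j\},\qquad \w B=\{V_0,V_j\},\\
\w C=\{U_0,U_j,V_j\},\qquad \w D=\{U_j,V_0,V_j\},\qquad \w E=\N_j.
\end{gather*}
For a pattern $S$, let $\sigma(S)$ be its set of satellites, and put
\[
I_j(S)=\mi(S;Y_j|\N_j\setminus S),\qquad R(S)=R_1\ind\{U_0\in S\}+R_2\ind\{V_0\in S\}.
\]
\end{definition}

The nonempty patterns will be the sets of codewords that Receiver~$j$ can get wrong when it mistakes a message. Each inequality of the region is indexed by one or two pairs of patterns.

\begin{definition}\label{def:word}
A \emph{word} $\omega=S_1S_2$ consists of a pattern $S_j$ of Receiver~$j$ in each position $j=1,2$. Put $\sigma(\omega)=\sigma(S_1)\cup\sigma(S_2)$. Let $m_1(\omega)$ and $m_2(\omega)$ count the positions that contain $U_0$ and $V_0$, respectively. The \emph{slope} of $\omega$ is $\mu(\omega)=m_2(\omega)-m_1(\omega)$.

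Words $\omega=S_1S_2$ and $\omega'=S_1'S_2'$ are \emph{linked} if $\mu(\omega)\mu(\omega')<0$, one of $\sigma(\omega),\sigma(\omega')$ contains the other, and either $\sigma(S_j)\ne\sigma(S_j')$ for both $j$, or $S_j=S_j'$ for some $j$.
\end{definition}

Finally, for a set $S$ of satellites and a word $\omega=S_1S_2$, define
\begin{align*}
g(S)&=\mi(S;Z|U_0,V_0)+\ind\{U_1,U_2\in S\}\,\mi(U_1;U_2|U_0)+\ind\{V_1,V_2\in S\}\,\mi(V_1;V_2|V_0),\\
J(\omega)&=I_1(S_1)+I_2(S_2)-g(\sigma(\omega)),\\
\gamma&=\mi(U_0,V_0;Z)-\mi(U_0;Z)-\mi(V_0;Z)=\mi(U_0;V_0|Z)\ge0.
\end{align*}

\section{Achievable Rate Region under Strong Secrecy}\label{sec:strong}

The first lemma contains all of the coding. For each message, every sequence of an auxiliary variable $T$ is kept with probability about $2^{-nr_T}$. If enough sequences survive, the eavesdropper sees nearly the same distribution under every message. If few enough survive, no wrong message can explain what a receiver sees.

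\begin{lemma}\label{lem:code}
Suppose that $U_0$ is a function of $U_j$ and $V_0$ is a function of $V_j$, for $j=1,2$. Then $(R_1,R_2)$ is achievable under strong secrecy if there are real numbers $r_T$, $T\in\N$, with
\begin{align}
r(S)&\le\ent(S|Z)&&\text{for all }S\subseteq\N,\label{eq:sec}\\
r(S)&>R(S)+\ent(S|Y_j,\N_j\setminus S)&&\text{for all patterns $S\ne\w O$ of Receiver }j=1,2.\label{eq:rel}
\end{align}
\end{lemma}

\begin{lemma}[Frank~\cite{Frank}]\label{lem:frank}
Let $f$ be submodular and $g$ supermodular on the subsets of a finite set, with $g\le f$ and $f(\emptyset)=g(\emptyset)=0$. Then there are real numbers $\rho_T$ such that $g(S)\le\rho(S)\le f(S)$ for all $S$.
\end{lemma}

Appendices~\ref{app:code} and~\ref{app:frank} prove the two lemmas. We can now state~\cite[Theorem~6]{ZBN}.

\begin{theorem}\label{thm:main}
A non-negative pair $(R_1,R_2)$ is achievable under strong secrecy if the following conditions hold for some distribution~\eqref{eq:dist}. For each word $\omega\ne\w{OO}$, with $m_i=m_i(\omega)$,
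\begin{equation}\label{eq:one}
m_1R_1+m_2R_2<J(\omega)-m_1\mi(U_0;Z)-m_2\mi(V_0;Z)-\min\{m_1,m_2\}\,\gamma.
\end{equation}
For each linked pair $\omega,\omega'$,
\begin{equation}\label{eq:two}
k(R_1+R_2)<cJ(\omega)+c'J(\omega')-k\,\mi(U_0,V_0;Z),
\end{equation}
where $c,c'$ are the least positive integers with $c\mu(\omega)+c'\mu(\omega')=0$, and $k=cm_1(\omega)+c'm_1(\omega')$.
\end{theorem}

There are 35 inequalities~\eqref{eq:one} and 38 inequalities~\eqref{eq:two}. Appendix~\ref{app:list} matches them one by one with the list in~\cite{ZBN}, and deals with the misprints in that list.

\begin{proof}
Replacing $U_j$ by $(U_0,U_j)$ and $V_j$ by $(V_0,V_j)$ changes no term in the theorem, so we may assume the functional relations of Lemma~\ref{lem:code}. The inequalities are strict, so they also hold for some rates $R_1'>R_1$ and $R_2'>R_2$. Define $R'(S)$ accordingly.

Put $e_T=\ent(T)$ for a cloud center and $e_T=\ent(T|U_0,V_0)$ for a satellite. The variables of the two senders are independent given $Q$, and therefore
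\begin{align}
I_j(S)&=e(S)-\ent(S|Y_j,\N_j\setminus S)&&\text{for a pattern $S$ of Receiver }j,\label{eq:I}\\
g(S)&=e(S)-\ent(S|U_0,V_0,Z)&&\text{for a set $S$ of satellites}.\label{eq:g}
\end{align}
By~\eqref{eq:g}, $g$ is supermodular. By~\eqref{eq:I} and the chain rule, $I_j(\w A)+I_j(\w B)\ge I_j(\w E)$.

{\em Rates of the Cloud Centers:}
For $t\in[0,\gamma]$, set
\begin{gather*}
\rho_{U_0}=\mi(U_0;Z)+t,\qquad \rho_{V_0}=\mi(V_0;Z)+\gamma-t,\\
\varphi_j(S)=I_j(S)-R'(S)-\rho(S\cap\{U_0,V_0\}),\\
h_\omega=\varphi_1(S_1)+\varphi_2(S_2)-g(\sigma(\omega))\qquad\text{for }\omega=S_1S_2.
\end{gather*}
Here $\rho_T$ is the rate of randomness spent on $T$, and $\varphi_j(S)$ is the rate that Receiver~$j$ can still tolerate on the satellites in $S$. We have $\varphi_j(\w O)=0$ and
\begin{equation}\label{eq:AB}
\varphi_j(\w A)+\varphi_j(\w B)\ge\varphi_j(\w O)+\varphi_j(\w E).
\end{equation}
Each $h_\omega$ is an affine function of $t$ with slope $\mu(\omega)$, and $h_{\w{OO}}=0$. Condition~\eqref{eq:one} says that $\max_{t\in[0,\gamma]}h_\omega>0$. Condition~\eqref{eq:two} says that the constant function $ch_\omega+c'h_{\omega'}$ is positive. We claim that, for some $t\in[0,\gamma]$,
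\begin{equation}\label{eq:claim}
h_\omega\ge0\quad\text{for every word }\omega.
\end{equation}

Choose $t$ to maximize $\min_\omega h_\omega$. Suppose that this minimum is negative, and let $\mathcal M$ be the set of words that attain it. By~\eqref{eq:one}, no word in $\mathcal M$ has slope zero. If all had positive slope, the choice of $t$ would force $t=\gamma$, contradicting~\eqref{eq:one}. Likewise they cannot all have negative slope. So $\mathcal M$ contains slopes of both signs. We will find a linked pair in $\mathcal M$, which contradicts~\eqref{eq:two}.

To \emph{uncross} two words, do the following in each position. If the two patterns are $\w A$ and $\w B$, replace them by $\w O$ and $\w E$. Their satellite sets are now nested. Give the pattern with the smaller satellite set to the first word and the other pattern to the second, breaking a tie either way. The satellite sets of the new words are the intersection and the union of the old ones. By~\eqref{eq:AB} and the supermodularity of $g$, the sum of the two values of $h$ does not increase. Hence uncrossing two words of $\mathcal M$ gives two words of $\mathcal M$. It also preserves the sum of the slopes.

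Uncross two words of $\mathcal M$ whose slopes have opposite signs, and call the results $\omega,\omega'$. Slopes lie between $-2$ and $2$, so $|\mu(\omega)+\mu(\omega')|\le1$. As $\mu(\omega)$ and $\mu(\omega')$ are nonzero integers, they again have opposite signs. If there was no tie, $\omega$ and $\omega'$ are linked. Otherwise, breaking one tie the other way gives a word $\omega''\in\mathcal M$ that agrees with $\omega$ in one position and with $\omega'$ in the other. Its slope is nonzero and $\sigma(\omega)\subseteq\sigma(\omega'')\subseteq\sigma(\omega')$, so $\omega''$ is linked to $\omega$ or to $\omega'$. This proves~\eqref{eq:claim}.

{\em Rates of the Satellites:}
Fix $t$ satisfying~\eqref{eq:claim}. For a set $S$ of satellites, let
\[
f(S)=\sum_{j=1}^2\min\{\varphi_j(S_j):\sigma(S_j)=S\cap\{U_j,V_j\}\},
\]
where $S_j$ ranges over the patterns of Receiver~$j$. Each summand is submodular by~\eqref{eq:AB}, $f(\emptyset)=0$, and~\eqref{eq:claim} says that $g\le f$. Lemma~\ref{lem:frank} gives numbers $\rho_T$ for the satellites with $g(S)\le\rho(S)\le f(S)$.

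{\em Reliability and Secrecy:}
Put $r_T=e_T-\rho_T$ for all $T\in\N$. For a pattern $S$ of Receiver~$j$ we have $\rho(\sigma(S))\le f(\sigma(S))\le\varphi_j(S)$, that is, $R'(S)+\rho(S)\le I_j(S)$. Since $R'(S)>R(S)$ for $S\ne\w O$, identity~\eqref{eq:I} gives~\eqref{eq:rel}.

Next, $r_{U_0}\le\ent(U_0|Z)$, $r_{V_0}\le\ent(V_0|Z)$, and $r_{U_0}+r_{V_0}=\ent(U_0,V_0|Z)$. For a set $K$ of cloud centers and a set $S$ of satellites, the bound $\rho(S)\ge g(S)$ and~\eqref{eq:g} now give
\[
r(K\cup S)\le\ent(K|Z)+\ent(S|U_0,V_0,Z)\le\ent(K\cup S|Z).
\]
This is~\eqref{eq:sec}, and Lemma~\ref{lem:code} completes the proof.
\end{proof}

\section{The Weak Secrecy Region}\label{sec:weak}

The weak secrecy bound of~\cite{ZBN} needs no separate coding scheme. Let $\alpha$ be the minimum of $J$ over $\w{AO},\w{CO},\w{OA},\w{OC}$, and let $\beta$ be its minimum over $\w{BO},\w{DO},\w{OB},\w{OD}$.

\begin{corollary}
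Suppose that $g(\{U_1,U_2,V_1,V_2\})\le g(\{U_1,V_1\})+g(\{U_2,V_2\})$. Then a non-negative pair is achievable under strong secrecy if
\begin{gather*}
R_1<\alpha-\mi(U_0;Z),\qquad R_2<\beta-\mi(V_0;Z),\\
R_1+R_2<\min\{\alpha+\beta,\,J(\w{EO}),\,J(\w{OE})\}-\mi(U_0,V_0;Z).
\end{gather*}
\end{corollary}

\begin{proof}
Use the notation of the preceding proof, with $R_i'>R_i$ chosen to satisfy the present inequalities. By~\eqref{eq:g}, the hypothesis says that $\mi(U_1,V_1;U_2,V_2|U_0,V_0,Z)=0$. Hence $h_{S_1S_2}=h_{S_1\w O}+h_{\w OS_2}$. The choice $t=\min\{\gamma,\alpha-R_1'-\mi(U_0;Z)\}$ gives $R_1'+\rho_{U_0}\le\alpha$ and $R_2'+\rho_{V_0}\le\beta$. Also $h_{\w{EO}},h_{\w{OE}}>0$. Thus~\eqref{eq:claim} holds, and the last two steps of that proof apply.
\end{proof}

The hypothesis is the side condition of~\cite[Theorem~1]{ZBN}. Expanding the minima gives the 24 inequalities of that theorem and two more. The two extra ones are redundant, because $J(\w{AO})+J(\w{BO})\ge J(\w{EO})$ and $J(\w{OA})+J(\w{OB})\ge J(\w{OE})$.

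\appendices

\section{Proof of Lemma~\ref{lem:code}}\label{app:code}

Decrease all $r_T$ slightly, and choose $\epsilon>0$ so that~\eqref{eq:sec} and~\eqref{eq:rel} hold with margin $2\epsilon$ for all nonempty $S$. We use typical sequences as in~\cite[Chapter~2]{EK}. A typical tuple has positive probability and typical subtuples. With a small enough tolerance, for any collections $B,C$ of our variables and any typical $(\s q,\s b,\s c)$,
\begin{equation}\label{eq:typ}
2^{-n(\ent(B|C)+\epsilon)}\le p(\s b|\s q,\s c)\le2^{-n(\ent(B|C)-\epsilon)}.
\end{equation}
By Hoeffding's inequality, the probability $\kappa_n$ that an i.i.d.\ sample of~\eqref{eq:dist} is atypical is exponentially small. Let $M_i=\lceil2^{nR_i}\rceil$ and $\theta_T=\min\{1,2^{-nr_T}\}$.

{\em Codebook Generation:}
Draw $\s q$ from $p$. For each message $w_1$ and each $T\in\{U_0,U_1,U_2\}$, form a list that contains each sequence over the alphabet of $T$ with probability $\theta_T$. Do the same for each $w_2$ and each $T\in\{V_0,V_1,V_2\}$. All these choices are independent. A tuple of sequences is \emph{listed} for a message, or for a message pair, if each component is in the corresponding list.

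{\em Encoding:}
Encoder~1 draws $(\s u_0,\s u_1,\s u_2)$ from $p(\cdot|\s q)$ conditioned on being listed for $w_1$, and passes it through $p(x_1|u_0,u_1,u_2)$. If the conditioning event has probability zero, it omits the conditioning. Encoder~2 acts in the same way.

{\em Decoding:}
Receiver~$j$ looks for the message pairs for which some listed $(\s u_0,\s u_j,\s v_0,\s v_j)$ is jointly typical with $(\s q,\s y_j)$. If there is exactly one, it outputs that pair. Otherwise it outputs $(1,1)$.

{\em Secrecy Analysis:}
Fix $w=(w_1,w_2)$. For a tuple of sequences $\s a=(\s a_T)_{T\in\N}$, put
\[
\Omega(\s a)=\frac{\ind\{\s a\text{ is listed for }w\}}{\prod_{T\in\N}\theta_T},\qquad
\tilde P(\s a,\s y_1,\s y_2,\s z)=\Omega(\s a)\,p(\s a,\s y_1,\s y_2,\s z|\s q).
\]
Expectations are over the codebook, so $\Ex\,\Omega(\s a)=1$. Both $\Omega(\s a)$ and $p(\s a|\s q)$ factor over the two senders. Thus the true distribution $P$, given $w$ and the codebook, is $\tilde P$ divided by its total mass, unless $\tilde P=0$. In either case,
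\begin{equation}\label{eq:norm}
\|P-\tilde P\|=\big|1-\|\tilde P\|\big|\le\delta,\qquad\text{where }\ \delta=\sum_{\s z}\big|\tilde P(\s z)-p(\s z|\s q)\big|.
\end{equation}
We have
\[
\Ex\,\delta=\sum_{\s q,\s z}p(\s q,\s z)\;\Ex\Big|\sum_{\s a}p(\s a|\s q,\s z)\big(\Omega(\s a)-1\big)\Big|.
\]
The atypical triples $(\s q,\s a,\s z)$ contribute at most $2\kappa_n$. For the others, independence of the list memberships gives
\[
\operatorname{Cov}\big(\Omega(\s a),\Omega(\s a')\big)=\Big(\prod_{T:\,\s a_T=\s a_T'}\theta_T^{-1}\Big)-1\le\sum_{\emptyset\ne S\subseteq\N}2^{nr(S)}\ind\{\s a_S=\s a_S'\},
\]
because $\theta_T^{-1}\le1+2^{nr_T}$. So, for fixed $(\s q,\s z)$, the typical part of the inner sum has mean zero and variance at most
\[
\sum_{\emptyset\ne S\subseteq\N}2^{nr(S)}\sum_{\s a:\,(\s q,\s a,\s z)\text{ typical}}p(\s a|\s q,\s z)\,p(\s a_S|\s q,\s z)\le63\cdot2^{-n\epsilon},
\]
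by~\eqref{eq:typ} and~\eqref{eq:sec}. The Cauchy-Schwarz inequality yields
\begin{equation}\label{eq:delta}
\Ex\,\delta\le2\kappa_n+8\cdot2^{-n\epsilon/2}.
\end{equation}

{\em Error Probability Analysis:}
Fix a typical $(\s q,\s a,\s y_1,\s y_2)$. If $\Omega(\s a)>0$, Receiver~$j$ can err only if some $\s a'=(\s a_T')_{T\in\N_j}$ that is typical with $(\s q,\s y_j)$ is listed for some $w'\ne w$. Given such a candidate $(w',\s a')$, let $S$ consist of those $T\in\N_j$ for which $\s a_T'\ne\s a_T$ or the sender of $T$ has different messages in $w'$ and $w$. Then $S$ contains $U_0$ or $V_0$. Typical tuples obey the functional relations, so $U_0\in S$ implies $U_j\in S$, and $V_0\in S$ implies $V_j\in S$. Hence $S$ is one of the five nonempty patterns.

By~\eqref{eq:typ}, at most $4\cdot2^{n(R(S)+\ent(S|Y_j,\N_j\setminus S)+\epsilon)}$ candidates have pattern $S$. For each of them, the list memberships of the components in $S$ are independent of one another and of $\Omega(\s a)$, so
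\[
\Ex\big[\Omega(\s a)\,\ind\{\s a'\text{ is listed for }w'\}\big]\le\prod_{T\in S}\theta_T\le2^{-nr(S)}.
\]
Summing over the candidates, the five patterns, and the two receivers, and using~\eqref{eq:rel}, we get
\begin{equation}\label{eq:err}
\Ex\,\tilde P(\text{error})\le\kappa_n+40\cdot2^{-n\epsilon}.
\end{equation}

{\em Choice of a Codebook:}
By~\eqref{eq:norm}, $P(\text{error})\le\tilde P(\text{error})+\delta$ and $\|P_{Z^n}-p_{Z^n|\s q}\|\le2\delta$. Average over $w$ and apply~\eqref{eq:delta} and~\eqref{eq:err}. With $W=(W_1,W_2)$, some codebook satisfies
\[
P_e+\|P_{W,Z^n}-P_W\times p_{Z^n|\s q}\|\le\lambda_n,\qquad\text{where }\ \lambda_n=7\kappa_n+64\cdot2^{-n\epsilon/2}.
\]
Two pmfs on $L$ points at $\ell_1$ distance at most $\lambda\le1/2$ have entropies within $\lambda\log(L/\lambda)$ of each other~\cite[Lemma~2.7]{CK}. Apply this to the two joint pmfs above and to their $Z^n$-marginals. For large $n$,
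\[
\mi(W;Z^n)\le2\lambda_n\log\big(M_1M_2|\mathcal Z|^n/\lambda_n\big).
\]
The right side tends to zero because $\lambda_n$ is exponentially small.\hfill$\square$

\section{Proof of Lemma~\ref{lem:frank}}\label{app:frank}

We recall the standard induction on the size of the ground set, the empty case being trivial. Fix an element $v$, and write $S+v$ for $S\cup\{v\}$. For sets $S,S'$ that do not contain $v$,
\begin{align*}
g(S+v)+g(S')&\le g((S\cup S')+v)+g(S\cap S')\\
&\le f((S\cup S')+v)+f(S\cap S')\le f(S)+f(S'+v).
\end{align*}
So there is a number $\rho_v$ with $g(S+v)-f(S)\le\rho_v\le f(S'+v)-g(S')$ for all such $S,S'$. On these sets, define
\[
f'(S)=\min\{f(S),\,f(S+v)-\rho_v\},\qquad g'(S)=\max\{g(S),\,g(S+v)-\rho_v\}.
\]
The choice of $\rho_v$ gives $g'\le f'$ and $f'(\emptyset)=g'(\emptyset)=0$. Submodularity of $f$, applied to the two sets that attain $f'(S)$ and $f'(S')$, shows that $f'$ is submodular. Likewise $g'$ is supermodular. The induction hypothesis for $f',g'$ supplies the remaining numbers.\hfill$\square$

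\section{Comparison with the Printed Region}\label{app:list}

This appendix checks that Theorem~\ref{thm:main} is the full statement of~\cite[Theorem~6]{ZBN}. It is not used in the proofs above.

{\em The List of Inequalities:}
The patterns $\w A,\w C$ contribute $-1$ to the slope, $\w B,\w D$ contribute $+1$, and $\w O,\w E$ contribute $0$. If linked words agree in one position, the common pattern is $\w O$ or $\w E$, and the other position holds $\{\w A,\w D\}$, $\{\w C,\w B\}$, or $\{\w C,\w D\}$. This gives 12 pairs. In any other linked pair, the smaller word is one of $\w{AO},\w{OA},\w{BO},\w{OB}$, with five partners each, or one of $\w{AA},\w{BB}$, with three each. This gives 26 more.

Table~\ref{tab} lists all 73 inequalities in the order of~\cite{ZBN}. There, the sum $\mi(U_1;U_2|U_0)+\mi(V_1;V_2|V_0)$ is written as $\mi(U_1,V_1;U_2,V_2|U_0,V_0)$, and in inequalities 31 and 32 the terms involving $Z$ are merged by the chain rule.

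\begin{table}[ht]
\centering
\caption{The inequalities of \cite[Theorem~6]{ZBN}. An entry $\omega$ denotes \eqref{eq:one}, and $c\omega+c'\omega'$ denotes \eqref{eq:two}.}
\label{tab}
\begin{tabular}{r|l}
1--8 & $\w{AO,\ OA,\ CO,\ OC,\ AA,\ AC,\ CA,\ CC}$\\
9--16 & $\w{BO,\ OB,\ DO,\ OD,\ BB,\ BD,\ DB,\ DD}$\\
17--24 & $\w{AB,\ AO+DO,\ AD,\ BA,\ DA,\ OA+OD,\ CO+BO,\ BC}$\\
25--32 & $\w{CB,\ OC+OB,\ CO+DO,\ CD,\ DC,\ OC+OD,\ OE,\ EO}$\\
33--40 & $\w{AE,\ EA,\ CE,\ EC,\ BE,\ EB,\ ED,\ DE}$\\
41--46 & $\w{2AO+DB,\ 2AO+DD,\ AA+DD,\ AC+2OB,\ AO+EB,\ AE+OB}$\\
47--52 & $\w{AO+DE,\ AO+ED,\ CA+2BO,\ 2OA+BD,\ 2OA+DD,\ EA+BO}$\\
53--58 & $\w{OA+BE,\ OA+DE,\ OA+ED,\ CC+2BO,\ CC+BB,\ CE+BO}$\\
59--63 & $\w{EC+BO,\ CC+2OB,\ CE+OB,\ EC+OB,\ EE}$\\
64--69 & $\w{AE+DE,\ EA+ED,\ CE+BE,\ EC+EB,\ CE+DE,\ EC+ED}$\\
70--73 & $\w{AA+2DE,\ AA+2ED,\ 2CE+BB,\ 2EC+BB}$
\end{tabular}
\end{table}

{\em Conditioning on $Q$:}
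The printed list omits $Q$ from the terms that make up $g$, and from one further term in each of inequalities 64 and 70. The last remark of~\cite[Section~VI]{ZBN} asks that everything be conditioned on $Q$, and we have followed it. This reading is necessary. Take $U_0,V_0$ constant and the satellites independent and uniform on $\mathbb F_3$. Let $Q=(U_1-U_2,V_1-V_2)$ and
\[
Y_1=Y_2=Z=(X_1,X_2)=(U_1+U_2,\,V_1+V_2).
\]
Then $I_j(S)=|\sigma(S)|\log3$, while $g(S)$ computed without $Q$ is at most $\frac12|S|\log3$. Every printed right side is positive, although $Z=Y_1$ rules out secret communication.

{\em The Eighth Inequality:}
As printed, its first two terms are conditioned on $U_0$. Symmetry with inequality 16 shows that $V_0$ is intended, which gives~\eqref{eq:one} for $\w{CC}$. The theorem holds under either reading, because this inequality can be deleted, as we now show.

Suppose that $(R_1',R_2')$ satisfies the other 72 inequalities but not this one. Take $t=0$ and put $\tau=-h_{\w{CC}}\ge0$. Every other word of slope at most zero has $h\ge0$. The pairs linked to $\w{CC}$ give $h_{\w{BB}}\ge\tau$ and $h_{\w{OB}},h_{\w{BO}}\ge0$. Comparing $\w{DC},\w{EC},\w{CD},\w{CE}$ with $\w{CC}$ gives
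\begin{equation}\label{eq:gap}
\min\{\varphi_j(\w D),\varphi_j(\w E)\}\ge\varphi_j(\w C)+\tau,\qquad j=1,2.
\end{equation}
Hence $h_{\w{EB}},h_{\w{BE}},h_{\w{EE}}\ge\tau$, by comparison with $\w{CB},\w{BC},\w{CE}$. Uncrossing one of $\w{OB},\w{AB}$ with one of $\w{BO},\w{BA}$ yields $\w{OO}$ and one of $\w{BB},\w{EB},\w{BE},\w{EE}$. We can therefore write $\tau=\tau_1+\tau_2$ with
\[
0\le\tau_1\le\min\{h_{\w{OB}},h_{\w{AB}}\},\qquad0\le\tau_2\le\min\{h_{\w{BO}},h_{\w{BA}}\}.
\]

Let $d_{V_0}=-\tau$, $d_{V_j}=\tau_j$ for $j=1,2$, and $d_T=0$ otherwise. Replace $\varphi_j(S)$ by $\varphi_j(S)+d(S)$. This preserves~\eqref{eq:AB}, and we check that it makes~\eqref{eq:claim} true. By~\eqref{eq:gap}, only words over $\w O,\w A,\w B,\w C$ need to be considered. The word $\w{CC}$ gains $\tau$ and $\w{BB}$ loses $\tau$. The words $\w{OB},\w{AB}$ lose $\tau_1$, the words $\w{BO},\w{BA}$ lose $\tau_2$, and none of the others loses anything. So~\eqref{eq:claim} holds.

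The last two steps of the proof of Theorem~\ref{thm:main} now give $r$ satisfying~\eqref{eq:sec} such that $\hat r=r+d$ satisfies~\eqref{eq:rel}. It remains to check~\eqref{eq:sec} for $\hat r$. By~\eqref{eq:gap},
\[
\tau\le\varphi_1(\w E)-\varphi_1(\w C)=\mi(V_0;Y_1)-R_2'-\rho_{V_0}\le r_{V_0}
\]
for the original $\varphi_1$, so $\hat r_{V_0}\ge0$. If $S$ contains $V_1$ or $V_2$, then $S$ determines $V_0$, and
\[
\hat r(S)\le\hat r(S\cup\{V_0\})\le r(S\cup\{V_0\})\le\ent(S|Z).
\]
For every other $S$ we have $\hat r(S)\le r(S)$. Thus Lemma~\ref{lem:code} applies to $\hat r$.

\end{document}
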